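\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\Mo}{\mathcal M_{\mathrm{off}}}
\newcommand{\Md}{\mathcal M_{\mathrm{diag}}}

\title[Ferrers Diagrams and Coordinate Completion]{Ferrers Diagrams and Arbitrary Coordinate Completion of Unit-Norm Tight Frames}
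\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C15, 05B35; Secondary 15A83, 52C25}
\keywords{finite unit-norm tight frames, algebraic matroids, matrix completion, Ferrers diagrams, symmetric tensor matroid, generic rigidity}

\begin{document}

\begin{abstract}
We compute the dimension of the generic set of completions of a partially
observed unit-norm tight frame, for an arbitrary pattern of missing entries.
The result holds in every dimension $d\ge3$ and for every length $R\ge8d$.
View the missing entries as a bipartite graph. The dimension is the largest
amount by which the cycle rank of this graph inside a Ferrers diagram exceeds
an explicit capacity of the diagram. This describes the whole algebraic matroid
of the frame variety and solves, at these lengths, a problem of Bernstein,
Farnsworth, and Rodriguez. Earlier descriptions covered dimension three, or two
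missing entries per column at lengths quadratic in $d$. The main step shows that
every union of circuits in a bipartite symmetric tensor matroid spans a Ferrers
diagram containing it. We also obtain the algebraic matroid of Parseval frames
for $R>2d$, and a characterization of generic rigidity, in every dimension, for
graphs covered by two cliques.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Finite unit-norm tight frames (FUNTFs) are redundant substitutes for orthonormal
bases, valued for their robustness against erasures
\cite{BenedettoFickus,CasazzaKovacevic}. They form a real algebraic variety
\cite{DykemaStrawn,CMS}. Suppose that some entries of a frame matrix are lost.
We ask whether the remaining entries determine it up to finitely many choices
and, if not, how many parameters are left free. As in low-rank matrix completion
\cite{KTT}, the generic answer depends only on the positions of the lost entries,
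and it is recorded by an algebraic matroid.

Let $d\ge3$ and $R\ge d+2$. Write $X_{d,R}\subseteq\C^{d\times R}$ for the
Zariski closure of the set of real matrices $W=[w_1\ \cdots\ w_R]$ with
\[
WW^T=\frac RdI,\qquad w_a^Tw_a=1\quad(1\le a\le R).
\]
Put $N_d=\binom{d+1}2-1$. The variety $X_{d,R}$ is irreducible of dimension
$R(d-1)-N_d$; see \cite{DykemaStrawn,CMS} and \cite[Theorem~3.3]{BFR}.
A \emph{pattern} is a set $F\subseteq[d]\times[R]$ of missing entries, and $\pi_F$
denotes the projection of $X_{d,R}$ that forgets them. In the algebraic matroid
of $X_{d,R}$, the rank of the set of observed entries is $\dim X_{d,R}$ minus the
dimension of the generic fiber of $\pi_F$.

Bernstein, Farnsworth, and Rodriguez \cite[Problem~3.2]{BFR} asked for a
combinatorial description of this matroid. They found one for $d=3$, and proved
in every dimension that the complement of a basis is a connected bipartite graph.
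Li \cite{Li} determined the fiber dimension for $d\ge4$ and $R\ge N_d$ when every
partially observed column has exactly two missing entries. Each such column
contributes a single Jacobian vector, and the answer is given by Rado's theorem.
In a general pattern a column contributes several vectors, all built from the same
$w_a$, and Rado's theorem no longer applies. Matroids of symmetric products of this
kind are dual to generic rigidity matroids \cite{BDGGL,JT}, for which no
description is known in general dimension. We nevertheless obtain a formula for
all patterns.

Regard $F$ as a bipartite graph on the rows and the columns. Let $v(F)$ be the
number of vertices that it meets, and let $c(F)$ be the number of its components
that contain an edge. Its \emph{cycle rank} is
\[
\beta(F)=|F|-v(F)+c(F).
\]
A set $\Lambda\subseteq[d]\times[R]$ is a \emph{Ferrers set} if its rows
$\{a:(i,a)\in\Lambda\}$ are totally ordered by inclusion. Equivalently, it becomes
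a Ferrers diagram after rows and columns are permuted. The empty set is allowed.
If the nonempty rows of $\Lambda$ have sizes $\lambda_1\ge\dots\ge\lambda_\ell$,
its \emph{capacity} is
\[
\rho_d(\Lambda)=\sum_{k=1}^{\ell}\min\{\lambda_k-1,\ d-k\}.
\]

\begin{theorem}[Fiber dimension for arbitrary patterns]\label{thm:main}
Let $d\ge3$ and $R\ge\min\{8d,\,N_d+d\}$. For every pattern $F$, the generic fiber
of $\pi_F$ has dimension
\[
\delta_d(F):=\max_{\Lambda}\bigl(\beta(F\cap\Lambda)-\rho_d(\Lambda)\bigr),
\]
where $\Lambda$ runs over all Ferrers sets. For every $R\ge d+2$ the generic fiber
has dimension at least $\delta_d(F)$, with equality whenever at least $d$ columns
have at most one missing entry each.
\end{theorem}

In the cases of equality, the constant-rank theorem shows that the real
completions near a generic real frame form a manifold of dimension $\delta_d(F)$.
The formula can be read as follows. The column norms and the diagonal of $WW^T$
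leave one degree of freedom for each independent cycle of $F$. The off-diagonal
equations can remove at most $\rho_d(\Lambda)$ of those that lie in $\Lambda$.
The theorem says that nothing else creates ambiguity.

\begin{corollary}[Finite-completion and basis criteria]\label{cor:finite}
Let $d\ge3$ and $R\ge\min\{8d,\,N_d+d\}$. The generic fiber of $\pi_F$ is finite if
and only if
\[
\beta(F\cap\Lambda)\le\rho_d(\Lambda)\qquad\text{for every Ferrers set }\Lambda.
\]
The observed entries form a basis of the algebraic matroid of $X_{d,R}$ if and
only if, in addition, $|F|=R+N_d$.
\end{corollary}

In the first dimension left open by \cite{BFR}, two forbidden subgraphs suffice.

\begin{corollary}[Bases in dimension four]\label{cor:d4}
Let $R\ge13$. The observed entries form a basis for $X_{4,R}$ if and only if
$|F|=R+9$, the graph $F$ is connected and meets every row and column, no two rows
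share seven missing columns, and at most two columns are entirely missing.
\end{corollary}

A linear bound on $R$ is necessary. The common-rotation example of \cite{Li} shows
that the formula fails at $R=2d-2$ for $d\ge4$. We do not claim that the constant
$8$ is optimal, and we do not determine the whole matroid at shorter lengths.

The proof has two stages. We first compute the Jacobian rank at a matrix $W$ that
is generic among all matrices, and not required to be a tight frame. The
infinitesimal completions lie in common eigenspaces of the Lagrange multipliers.
We pass to a smallest system of such subspaces and study how it moves with $W$.
This shows that different subspaces use disjoint coordinates, which produces the
cycle rank, and that the rows of a dependent pattern can be enlarged to nested
rows without raising the rank, which produces the Ferrers set. The use of common
kernels of multipliers follows the stress-kernel method of Connelly
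\cite{Connelly} and of Gortler, Healy, and Thurston \cite{GHT}. The descent to a
smallest kernel is in the spirit of the recursions of Schofield \cite{Schofield}
and Belkale \cite{Belkale}. In the second stage, a second-order argument shows
that imposing tightness does not lower the rank once $R\ge8d$.

Section~\ref{sec:jacobian} sets up the Jacobian and proves the lower bound.
Section~\ref{sec:structure} carries out the first stage and
Section~\ref{sec:transfer} the second. Section~\ref{sec:consequences} treats
special patterns, Parseval frames, and rigidity.

\section{Jacobian ranks and the Ferrers obstruction}\label{sec:jacobian}

\subsection{The restricted Jacobian}

From now on matrices are real. The space $\R^{d\times R}$ carries the trace inner
product, $z_a$ is the $a$th column of $z$, and $e_1,\dots,e_d$ is the standard basis
of $\R^d$. We write $\Sym(d)$ for the symmetric matrices and $\Sym_0(d)$ for those
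of trace zero. For vectors put $x\cdot y=xy^T+yx^T$, and for subspaces let
$U\cdot V$ be the span of all such products.

Let $\EE_F$ be the space of matrices supported on $F$. For any
$W\in\R^{d\times R}$, define
\begin{align*}
K^0_F(W)&=\{z\in\EE_F: zW^T+Wz^T=0\},\\
K_F(W)&=\{z\in K^0_F(W): z_a^Tw_a=0\text{ for all }a\}.
\end{align*}
Rescaling the columns of $W$ does not change the dimensions of these spaces.

\begin{lemma}[Generic frames]\label{lem:regular}
Let $W$ be a generic real point of $X_{d,R}$. The generic fiber of $\pi_F$ has
dimension $\dim K_F(W)$. The map
$W\mapsto\sum_aw_aw_a^T-\frac RdI$, from the product of unit spheres to
$\Sym_0(d)$, is a submersion at $W$, and any $R-d$ columns of $W$ are generic unit
vectors.
\end{lemma}

\begin{proof}
Every FUNTF has $d$ independent columns and, as $R>d$, two columns that are not
orthogonal. The variety is irreducible and invariant under column permutations.
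Hence at a generic point any $d$ columns are independent and no two are orthogonal.

We now argue as in \cite[Lemma~2.1]{Li}. Suppose that $C\in\Sym_0(d)$ annihilates
the differential of the map with respect to $d$ given columns. These columns are
then eigenvectors of $C$. They are pairwise nonorthogonal and span $\R^d$, so $C$ is
scalar and hence zero. Thus the map is already a submersion in any $d$ columns. By
the implicit function theorem, the other $R-d$ columns can be moved independently
within $X_{d,R}$. The tangent space is cut out by the linearized equations, so the
kernel of $D\pi_F$ is $K_F(W)$. Generic smoothness identifies its dimension with
that of the generic fiber.
\end{proof}

The rest of this section and all of Section~\ref{sec:structure} concern
unconstrained matrices, and need no assumption on $R$. Let $n^0(F)$ and $n(F)$ be
the minimum values of $\dim K^0_F(W)$ and $\dim K_F(W)$ over $W\in\R^{d\times R}$.
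Call $W$ \emph{free} if it attains both minima for every $F$. The free matrices
form a nonempty Zariski-open set. At a free matrix,
\[
r^0(F):=|F|-n^0(F)=\dim\Span\{e_i\cdot w_a:(i,a)\in F\}.
\]
Thus $r^0(F)$, and likewise $|F|-n(F)$, is the rank function of a linear matroid on
$[d]\times[R]$.

\subsection{The rank of a Ferrers set}

For a Ferrers set with row sizes $\lambda_1\ge\dots\ge\lambda_\ell>0$, put
\[
\sigma_t(\Lambda)=\sum_{k=1}^{\min\{\ell,t\}}\min\{\lambda_k,\ t+1-k\}.
\]
This counts the cells of the sorted diagram that lie in the staircase
$(t,t-1,\dots,1)$. For $\Lambda\subseteq[d]\times[R]$ we have
$\sigma_d(\Lambda)=\rho_d(\Lambda)+\ell$. The rectangular case of the next lemma
appears in \cite{JT}.

\begin{lemma}[Ferrers rank formula]\label{lem:ferrers}
Every Ferrers set satisfies $r^0(\Lambda)=\sigma_d(\Lambda)$.
\end{lemma}

\begin{proof}
Number the rows in decreasing order and take $W$ generic. Put
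$V_k=\Span\{e_1,\dots,e_k\}$ and $Y_k=\Span\{w_a:(k,a)\in\Lambda\}$. The first $k-1$
rows span a space that contains $V_{k-1}\cdot Y_k$ and is contained in
$V_{k-1}\cdot\R^d$. Row $k$ adds $e_k\cdot Y_k$. Passing to the symmetric square of
$\R^d/V_{k-1}$ shows that the rank grows by at least
\[
\dim(Y_k+V_{k-1})/V_{k-1}=\min\{\lambda_k,d+1-k\}.
\]
This is clearly exact if $\lambda_k\le d+1-k$. Otherwise $V_{k-1}+Y_k=\R^d$. For
$y\in V_{k-1}\cap Y_k$ we then have
$e_k\cdot y\in V_{k-1}\cdot y+y\cdot Y_k\subseteq V_{k-1}\cdot Y_k$, so the bound is
exact again.
\end{proof}

Let $a(F)$ be the number of columns that meet $F$.

\begin{lemma}[Ferrers obstruction]\label{lem:lower}
One has $n(F)\ge\delta_d(F)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be a Ferrers set and put $F'=F\cap\Lambda$. Deleting the rows of
$\Lambda$ that miss $F$ does not increase $\rho_d(\Lambda)$, so we may assume that
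$F'$ meets all $\ell$ nonempty rows of $\Lambda$. By Lemma~\ref{lem:ferrers},
$n^0(F')\ge|F'|-\rho_d(\Lambda)-\ell$.

Let $z\in K^0_{F'}(W)$. For each component of $F'$, the sum of $z_a^Tw_a$ over its
columns equals the sum of $(zW^T)_{ii}$ over its rows, which is zero. The norm
equations therefore impose at most $a(F')-c(F')$ further conditions. Since
$v(F')=\ell+a(F')$, we obtain $n(F)\ge n(F')\ge\beta(F')-\rho_d(\Lambda)$.
\end{proof}

\section{Geometric structure of dependent patterns}\label{sec:structure}

Call $F$ \emph{cyclic for $K$} if, for free $W$, the space $K_F(W)$ contains a matrix
with support exactly $F$. Define \emph{cyclic for $K^0$} in the same way. Either
condition says that $F$ is a union of circuits of the corresponding matroid, so it
does not depend on the choice of the free matrix.

\begin{proposition}[Cyclic patterns]\label{prop:cyclic}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
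\item If $F$ is cyclic for $K$, then $n(F)=n^0(F)-a(F)+c(F)$.
\item If $F$ is cyclic for $K^0$, there is a Ferrers set $\Lambda\supseteq F$ with
$r^0(\Lambda)=r^0(F)$.
\end{enumerate}
\end{proposition}

Both parts come from one construction. We may assume that $F\ne\varnothing$ and,
after deleting columns, that every column meets $F$. Write $\EE=\EE_F$.

\subsection{Minimal envelopes}\label{sec:envelopes}

In the \emph{normed case}, used for (a), put $\MM=\Sym(d)\times\R^R$. In the
\emph{unnormed case}, used for (b), put $\MM=\Sym(d)\times\R\mathbf 1$. A
\emph{multiplier} $m=(B,\mu)\in\MM$ acts on $\R^{d\times R}$ as the self-adjoint
operator
\[
(mz)_a=(B-\mu_aI)z_a.
\]
Define $\theta_W:\EE\to\MM^*$ by $\theta_W(x)(m)=\langle mx,W\rangle$. Its kernel
$\KK(W)$ is $K_F(W)$ in the normed case and $K_F^0(W)$ in the unnormed case. Let
$\CC(W)\subseteq\MM$ be the annihilator of its image.

An \emph{envelope} consists of three pieces of data. The first is a nonempty
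Euclidean open set $\Omega$ of free matrices. The second is a partition of the
columns into \emph{classes}, with only one class in the unnormed case. The third
is a family of nonzero, mutually orthogonal subspaces $Z_\alpha(W)\subseteq\R^d$,
one for each class $\alpha$, depending smoothly on $W\in\Omega$. We require that the
spaces
\[
\UU(W)=\{u\in\R^{d\times R}:u_a\in Z_\alpha(W)\text{ whenever }a\in\alpha\}
\]
have the following properties for every $W\in\Omega$:
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $\KK(W)\subseteq\UU(W)$;
\item $\UU(W+u)=\UU(W)$ for all sufficiently small $u\in\UU(W)$.
\end{enumerate}
A single class with $Z=\R^d$ is an example. \emph{Fix an envelope for which
$\dim\UU$ is as small as possible.}

Restricting to a nonempty open subset of $\Omega$ gives another minimal envelope.
The families of subspaces below are built from kernels and images of smoothly
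varying linear maps. Each is smooth on a nonempty open subset, and we shrink $\Omega$
accordingly without comment. We often suppress the argument $W$.

Let $P_\alpha$ be the orthogonal projection onto $Z_\alpha$, and put
$P_0=I-\sum_\alpha P_\alpha$. These projections split symmetric matrices into blocks.
Let $\Md$ consist of the multipliers $(B,\mu)$ with $B$ block diagonal. Let $\Mo$
consist of the multipliers $(B,0)$ in which all diagonal blocks of $B$ vanish.
Finally put
\[
\NN=\{m\in\MM:m\,\UU=0\}.
\]
The space $\NN$ is spanned by the pairs $(P_\alpha,\mathbf 1_\alpha)$ and the pairs
$(B,0)$ with $B=P_0BP_0$, and the common kernel of its elements is $\UU$. Inspection
of the blocks gives
\begin{equation}\label{eq:blocks}
\MM=\Md\oplus\Mo,\qquad \Md\,\UU\subseteq\UU,\qquad
\{m:m\,\UU\perp\UU\}=\NN\oplus\Mo.
\end{equation}
We use two subspaces of $\EE$:
\begin{align*}
\EE_0&=\{z\in\EE\cap\UU:\theta_W(z)\text{ vanishes on }\Mo\},\\
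\EE_1&=\{x\in\EE:\theta_W(x)\text{ vanishes on }\NN\}.
\end{align*}
Thus $\KK\subseteq\EE_0\subseteq\EE_1$. For $z\in\EE_0$ the matrix $T=zW^T$ satisfies
\begin{equation}\label{eq:T}
P_0T=0,\qquad TP_0=0,\qquad
P_\alpha(T+T^T)P_{\alpha'}=0\quad(\alpha\ne\alpha').
\end{equation}
Call a family of subspaces $\GG(W)$ \emph{stable} if $\GG(W+u)=\GG(W)$ for all small
$u\in\UU(W)$. The family $\EE_0$ is stable by (E2) and \eqref{eq:blocks}.

\begin{lemma}[Surjectivity on a minimal envelope]\label{lem:minimal}
After shrinking $\Omega$, the image $\theta_W(\EE_0)$ is the full annihilator of
$\NN\oplus\Mo$. Moreover, any smooth stable family $\GG$ with
$\KK\subseteq\GG\subseteq\EE_0$ equals $\EE_0$ after further shrinking.
\end{lemma}

\begin{proof}
Let $\GG$ be such a family, possibly $\EE_0$ itself. The annihilator of
$\theta_W(\GG)$ is $\NN'\oplus\Mo$, where
\[
\NN'=\{m\in\Md:\langle mz,W\rangle=0\text{ for all }z\in\GG\}\supseteq\NN.
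\]
Let $\UU'\subseteq\UU$ be the common kernel of the elements of $\NN'$. We show that
$\UU'$ comes from an envelope.

Take $z\in\KK(W)$, $u\in\UU(W)$, and $m\in\NN'(W)$. Since $\KK$ has constant
dimension, $z$ extends to a smooth curve $z(t)\in\KK(W+tu)$. By stability this curve
lies in the fixed space $\GG(W)$, so $\dot z\in\GG(W)$. Differentiating
$\langle mz(t),W+tu\rangle=0$ gives
\[
\langle mz,u\rangle=-\langle m\dot z,W\rangle=0.
\]
Hence $mz\perp\UU$. But $mz\in\UU$ by \eqref{eq:blocks}, so $mz=0$. This proves (E1)
for $\UU'$.

Next let $u\in\UU'(W)$ be small. The spaces $\Md$ and $\GG$ are the same at $W$ and at
$W+u$. For $m\in\NN'(W)$ and $z\in\GG$ we have
$\langle mz,u\rangle=\langle z,mu\rangle=0$. Thus $\NN'(W)\subseteq\NN'(W+u)$, and
equality holds because the dimension is constant. This proves (E2).

The space $\UU'$ is the direct sum over the columns of the subspaces
$Z'_a=\bigcap_{(B,\mu)\in\NN'}\ker(B-\mu_aI)$. They are nonzero, by (E1) and because
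$F$ is cyclic. Put $a$ and $b$ in the same class if $\mu_a=\mu_b$ throughout $\NN'$.
Within a class the subspaces coincide. Subspaces of different classes are orthogonal,
since they lie in different eigenspaces of a symmetric matrix. After shrinking
$\Omega$, we have an envelope.

Minimality forces $\UU'=\UU$, and hence $\NN'=\NN$. So $\theta_W(\GG)$ is the
annihilator of $\NN\oplus\Mo$. This applies to both $\GG$ and $\EE_0$, and both contain
the kernel of $\theta_W$. They are therefore equal.
\end{proof}

In particular,
\begin{equation}\label{eq:onto}
z\longmapsto zW^T+Wz^T\quad\text{maps }\EE_0\text{ onto }
\bigoplus_\alpha\Sym(Z_\alpha).
\end{equation}
Call $z\in\EE_0$ \emph{spanning} if, for every $\alpha$, its columns in the class
$\alpha$ span $Z_\alpha$. Any $z$ that \eqref{eq:onto} sends to $\sum_\alpha P_\alpha$
is spanning. Indeed, $P_\alpha zW^TP_\alpha$ then has positive definite symmetric part
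on $Z_\alpha$, and so is invertible there.

For a direction $\dot W\in\R^{d\times R}$, let $\dot P_\alpha$ be the derivative of
$P_\alpha$ in that direction. The next lemma says that $\EE_1$ is accounted for by the
motions of the envelope.

\begin{lemma}[Motions of the envelope]\label{lem:motion}
Let $z\in\EE_0$, and consider the equations
\begin{equation}\label{eq:motion}
(I-P_\alpha)x_a=\dot P_\alpha z_a\qquad\text{for all classes }\alpha
\text{ and all }a\in\alpha.
\end{equation}
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $\dot W$ there is an $x\in\EE_1$ satisfying \eqref{eq:motion}.
\item If $z$ is spanning, then for every $x\in\EE_1$ there is a $\dot W$ satisfying
\eqref{eq:motion}.
\item One has $\CC\subseteq\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
The spaces $\EE_0(W)$ form a vector bundle over $\Omega$. Let $\mathcal D$ be its
tangent space at $(W,z)$. It consists of pairs $(\dot W,\dot z)$, it has dimension
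$dR+\dim\EE_0$, and every $\dot W$ occurs in it. Differentiating $P_\alpha z_a=z_a$
gives \eqref{eq:motion} with $x=\dot z$.

To see that $\dot z\in\EE_1$, extend $m\in\NN$ to a smooth section of $\NN$. For a
section $u$ of $\UU$, differentiating $mu=0$ gives $\dot mu=-m\dot u$, which is
orthogonal to $\UU$. By \eqref{eq:blocks}, $\dot m\in\NN\oplus\Mo$. Therefore
$\langle m\dot z,W\rangle=-\langle\dot mz,W\rangle=0$. This proves (i).

Now let $z$ be spanning, and suppose that $(\dot W,0)\in\mathcal D$. Then
$\dot P_\alpha P_\alpha=0$ by \eqref{eq:motion}, and so
$\dot P_\alpha=\dot P_\alpha P_\alpha+P_\alpha\dot P_\alpha=0$. Thus $\Mo$ is stationary
to first order, and differentiating the equations of $\EE_0$ gives $\dot W\perp\Mo z$.
Since $z$ is spanning, $m\mapsto mz$ is injective on $\Mo$. The map
$(\dot W,\dot z)\mapsto\dot z$ therefore has a kernel of dimension at most
$dR-\dim\Mo$. Its image in $\EE_1$ has dimension at least
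\[
\dim\EE_0+\dim\Mo=\dim\KK+\dim\MM-\dim\NN,
\]
where the equality comes from Lemma~\ref{lem:minimal}.

On the other hand, $\theta_W$ maps $\EE_1$ into the annihilator of $\NN$, with kernel
$\KK$. So the same number is an upper bound for $\dim\EE_1$, and both bounds are
attained. Hence every $x\in\EE_1$ is some $\dot z$, which is (ii). Also
$\theta_W(\EE_1)$ is the full annihilator of $\NN$, which gives (iii).
\end{proof}

\subsection{Separating the classes}

This subsection treats the normed case.

\begin{lemma}[Disjoint coordinate supports]\label{lem:separate}
After shrinking $\Omega$, for each row $i$ there is at most one class $\alpha$ with
$P_\alpha e_i\ne0$.
\end{lemma}

\begin{proof}
Shrink $\Omega$ so that $A_i=\{\alpha:P_\alpha e_i\ne0\}$ does not depend on $W$, and
suppose that $|A_i|\ge2$. Take a spanning $z\in\EE_0$ and a vector
$\varepsilon\in\R^{A_i}$. Define $x\in\EE$ by
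\[
x_a=\varepsilon_\alpha z_{ia}e_i\qquad(a\in\alpha\in A_i),
\]
with all other columns zero. Put $T=zW^T$ and
\[
g_\alpha=\sum_{a\in\alpha}z_{ia}w_a=T^TP_\alpha e_i,\qquad
t_{\alpha\alpha'}=\langle g_\alpha,P_{\alpha'}e_i\rangle .
\]
By \eqref{eq:T}, $P_0g_\alpha=0$, and $t_{\alpha'\alpha}=-t_{\alpha\alpha'}$ for
$\alpha\ne\alpha'$. The first fact shows that $\theta_W(x)$ vanishes on $(B,0)$
whenever $B=P_0BP_0$. It also vanishes on $(P_{\alpha'},\mathbf1_{\alpha'})$ for
$\alpha'\notin A_i$. For $\alpha'\in A_i$,
\begin{equation}\label{eq:trace}
\theta_W(x)(P_{\alpha'},\mathbf 1_{\alpha'})
=\sum_{\alpha\in A_i}\varepsilon_\alpha t_{\alpha\alpha'}
-\varepsilon_{\alpha'}\sum_{\alpha\in A_i}t_{\alpha'\alpha}
=\sum_{\alpha\in A_i\setminus\{\alpha'\}}
(\varepsilon_\alpha+\varepsilon_{\alpha'})\,t_{\alpha\alpha'}.
\end{equation}

Suppose that all the expressions \eqref{eq:trace} vanish, so that $x\in\EE_1$.
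Lemma~\ref{lem:motion}(ii) then gives a direction $\dot W$ with
\[
\dot P_\alpha P_\alpha=\varepsilon_\alpha(I-P_\alpha)e_ie_i^TP_\alpha
\qquad(\alpha\in A_i).
\]
For distinct $\alpha,\alpha'\in A_i$, differentiating $P_{\alpha'}P_\alpha=0$ yields
\[
0=P_{\alpha'}\dot P_{\alpha'}P_\alpha+P_{\alpha'}\dot P_\alpha P_\alpha
=(\varepsilon_{\alpha'}+\varepsilon_\alpha)(P_{\alpha'}e_i)(P_\alpha e_i)^T.
\]
Hence
\begin{equation}\label{eq:pairs}
\varepsilon_\alpha+\varepsilon_{\alpha'}=0\qquad
\text{for all distinct }\alpha,\alpha'\in A_i.
\end{equation}

The $|A_i|$ expressions \eqref{eq:trace} are linear in $\varepsilon$ and sum to zero,
so they all vanish at some $\varepsilon\ne0$. If $|A_i|\ge3$, this contradicts
\eqref{eq:pairs}.

Now let $A_i=\{\alpha,\alpha'\}$. It suffices to find a spanning $z$, at some point of
$\Omega$, with $t_{\alpha\alpha'}=0$. For such a $z$ the vector $\varepsilon=(1,0)$
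makes \eqref{eq:trace} vanish and violates \eqref{eq:pairs}. Regard
\[
t_{\alpha\alpha'}=\sum_{a\in\alpha}z_{ia}\langle w_a,P_{\alpha'}e_i\rangle
\]
as a linear function of $z\in\EE_0$. Suppose first that it is nonzero on $\KK(W)$ for
some $W$. Start with an element that \eqref{eq:onto} sends to the sum of the class
projections, and add an element of $\KK(W)$ to make $t_{\alpha\alpha'}$ vanish. The
image under \eqref{eq:onto} is unchanged, so the result is spanning.

Otherwise, the kernel $\GG$ of $t_{\alpha\alpha'}$ in $\EE_0$ contains $\KK$ throughout
$\Omega$. It is stable, because adding an element of $Z_\alpha$ to $w_a$ does not
change $\langle w_a,P_{\alpha'}e_i\rangle$. By Lemma~\ref{lem:minimal}, $\GG=\EE_0$
after shrinking, and then every spanning $z$ works.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}\textup{(a)}]
The space $\KK\subseteq\UU$ contains a matrix with support $F$. So if $(i,a)\in F$ and
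$a\in\alpha$, then $P_\alpha e_i\ne0$. By Lemma~\ref{lem:separate}, all columns in one
component of $F$ belong to the same class. By Lemma~\ref{lem:motion}(iii), for every
$(B,\mu)\in\CC$ the vector $\mu$ is constant on the columns of each component.

Each component also supplies an element of $\CC$, namely the coordinate projection onto
its rows paired with the indicator vector of its columns. Hence $\CC$ is the direct sum
of the span of these $c(F)$ elements and the space of multipliers $(B,0)\in\CC$. The
latter space has dimension $\binom{d+1}2-r^0(F)$. Therefore $\theta_W$ has rank
$r^0(F)+a(F)-c(F)$, as required.
\end{proof}

\subsection{Nested rows}

The Ferrers set comes from the following fact of linear algebra.

\begin{lemma}[Chain lemma]\label{lem:chain}
Let $Z$ be a Euclidean space, and let $\TT$ be a linear space of endomorphisms of $Z$
such that $T\mapsto T+T^T$ maps $\TT$ onto $\Sym(Z)$. Write $\TT\Phi$ for the sum of the
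spaces $T\Phi$ over $T\in\TT$. Then the subspaces $\Phi\subseteq Z$ with
$\dim\TT\Phi\le\dim\Phi$ are totally ordered by inclusion.
\end{lemma}

\begin{proof}
Fix $T_0\in\TT$ with $T_0+T_0^T=I$. For any subspace $\Phi$, put
$\Phi^\circ=(T_0\Phi)^\perp$. This is a complement of $\Phi$, since
$\langle T_0\xi,\xi\rangle>0$ for $\xi\ne0$. If $\dim\TT\Phi\le\dim\Phi$, then
$\TT\Phi=T_0\Phi$. In that case all the bilinear forms $\langle T\xi,\eta\rangle$ with
$T\in\TT$ vanish on $\Phi\times\Phi^\circ$.

Suppose that two such subspaces $\Phi_1,\Phi_2$ are incomparable. Put
\[
H=(\Phi_1+\Phi_2)\cap(\Phi_1\cap\Phi_2)^\circ,\qquad
H_j=\Phi_j\cap H,\qquad G_j=\Phi_j^\circ\cap(\Phi_1+\Phi_2).
\]
Then $H=H_1\oplus H_2$ with both summands nonzero, and $H=H_j\oplus G_j$ for $j=1,2$.
Say $p=\dim H_1\le\dim H_2$. Then $\dim G_2=p$, while $H_2$ and $G_1$ have codimension
$p$ in $H$.

Choose a subspace $H'\subseteq H$ of dimension $2p$ that contains $H_1+G_2$. All the
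forms vanish on
\[
H_1\times(G_1\cap H')\qquad\text{and}\qquad(H_2\cap H')\times G_2.
\]
Each of the four factors has dimension at least $p$, and $H_1\cap H_2=0$. So the
restrictions of the forms to $H'$ lie in a space of dimension at most
$4p^2-2p^2=2p^2$. Yet their symmetric parts fill a space of dimension $2p^2+p$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cyclic}\textup{(b)}]
Work in the unnormed case at one point $W\in\Omega$. Write $Z$ for the single subspace
of the envelope, $P$ for the projection onto it, and $\bar e_i=(I-P)e_i$. For each row
$i$ with $\bar e_i\ne0$, define the linear spaces
\begin{align*}
\Phi_i&=\{\xi\in Z:\ \bar e_i\xi^T=\dot PP\text{ for some }\dot W\},\\
\Psi_i&=\{y\in\R^R:\ \bar e_iy^T=(I-P)x\text{ for some }x\in\EE_1\}.
\end{align*}
Let $S_i\subseteq[R]$ be the union of the supports of the vectors in $\Psi_i$. If
$\bar e_i=0$, put $S_i=[R]$. We show that $\Lambda=\{(i,b):b\in S_i\}$ has the required
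properties.

\smallskip\noindent\emph{Step 1: the rows are nested.}
Lemma~\ref{lem:motion}(i) gives $z^T\Phi_i\subseteq\Psi_i$ for every $z\in\EE_0$. Fix a
spanning $z^*\in\EE_0$. If $y\in\Psi_i$, then Lemma~\ref{lem:motion}(ii) gives
$\dot Pz^*=\bar e_iy^T$ for some $\dot W$. Since $z^*$ has image $Z$, it follows that
$\dot PP=\bar e_i\xi^T$ with $\xi\in Z$ and $y=(z^*)^T\xi$. Hence
\[
\Psi_i=(z^*)^T\Phi_i.
\]
By \eqref{eq:T}, the matrices $Wz^T$ with $z\in\EE_0$ form a space $\TT$ of
endomorphisms of $Z$. It satisfies the hypothesis of Lemma~\ref{lem:chain} by
\eqref{eq:onto}. Moreover $\TT\Phi_i\subseteq W\Psi_i$, so
$\dim\TT\Phi_i\le\dim\Phi_i$. The spaces $\Phi_i$ therefore form a chain. So do the
spaces $\Psi_i$ and the sets $S_i$.

\smallskip\noindent\emph{Step 2: $F\subseteq\Lambda$.}
Let $z\in\KK$ have support $F$, and let $\bar e_i\ne0$. The matrix $x=e_ie_i^Tz$ is
supported on $F$, and $xW^T(I-P)=0$ by \eqref{eq:T}. Hence $x\in\EE_1$, and the $i$th
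row of $z$ belongs to $\Psi_i$. Its support is the $i$th row of $F$.

\smallskip\noindent\emph{Step 3: $r^0(\Lambda)=r^0(F)$.}
Let $B\in\Sym(d)$ be orthogonal to $e_j\cdot w_a$ for all $(j,a)\in F$. We must show
that $\langle Be_i,w_b\rangle=0$ for all $(i,b)\in\Lambda$. We have $(B,0)\in\CC$, so
$BZ=0$ by Lemma~\ref{lem:motion}(iii). This settles the rows with $\bar e_i=0$.

For another row, choose $y\in\Psi_i$ with $y_b\ne0$, and $x\in\EE_1$ with
$(I-P)x=\bar e_iy^T$. Then $x_b\in y_be_i+Z$. Since $x$ is supported on $F$,
\[
0=\langle Bx_b,w_b\rangle=y_b\langle Be_i,w_b\rangle.\qedhere
\]
\end{proof}

\subsection{The rank at a free matrix}

\begin{theorem}[Free rank formula]\label{thm:free}
For every pattern $F$,
\[
n(F)=\delta_d(F),\qquad
n^0(F)=\max_\Lambda\bigl(|F\cap\Lambda|-\sigma_d(\Lambda)\bigr),
\]
where $\Lambda$ runs over all Ferrers sets.
\end{theorem}

\begin{proof}
The lower bounds follow from Lemmas~\ref{lem:lower} and \ref{lem:ferrers}. Let $W$ be
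free, and let $F'$ be the union of the supports of the elements of $K_F(W)$. Then
$n(F)=n(F')$, and $F'$ is cyclic for both $K$ and $K^0$. Choose $\Lambda\supseteq F'$ by
Proposition~\ref{prop:cyclic}(b). Part (a) and Lemma~\ref{lem:ferrers} give
\[
n(F)=|F'|-\sigma_d(\Lambda)-a(F')+c(F').
\]
Now $\sigma_d(\Lambda)-\rho_d(\Lambda)$ is the number of nonempty rows of $\Lambda$,
which is at least the number of rows that meet $F'$. Hence
\[
n(F)\le\beta(F')-\rho_d(\Lambda)\le\beta(F\cap\Lambda)-\rho_d(\Lambda).
\]
For $n^0$, define $F'$ from $K^0_F(W)$ instead. Part (b) gives a Ferrers set with
$n^0(F)=|F'|-\sigma_d(\Lambda)\le|F\cap\Lambda|-\sigma_d(\Lambda)$.
\end{proof}

\section{Rank stabilization at linear length and completion fibers}\label{sec:transfer}

It remains to show that a generic tight frame behaves like a free matrix. We keep the
notation $\EE$, $\MM$, $\theta_W$, $\KK$ of Section~\ref{sec:envelopes}, in either case,
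but $F$ is now arbitrary and all $R$ columns are present. For $z\in\EE$ put
$L_z=(\MM z)^\perp$. Thus $z\in\KK(W)$ if and only if $W\in L_z$.

\begin{lemma}[Second-order obstruction]\label{lem:hessian}
Let $f$ be a smooth map from an open subset of $\R^{d\times R}$ to a Euclidean space.
Let $Y$ be a nonempty open subset of a level set of $f$, at whose points $f$ is a
submersion. Suppose that $\dim\KK$ is constant on $Y$ and exceeds its value at free
matrices. Then there are $W\in Y$, $z\in\EE$, and a nonzero vector $C$ in the target of
$f$ such that the Hessian form of $\langle C,f\rangle$ at $W$ vanishes on
$T_WY\cap L_z$.
\end{lemma}

\begin{proof}
The pairs $(W,z)$ with $W\in Y$ and $z\in\KK(W)$ form a vector bundle $\mathcal I$ over
$Y$. Choose a point $(W,z)$ near which both $\dim L_z$ and the rank of the projection
$\mathcal I\to\EE$ are constant. The tangent space of $\mathcal I$ at this point is
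contained in
\[
\{(u,x)\in T_WY\times\EE:\theta_W(x)+\theta_u(z)=0\}.
\]
The two spaces are equal, because the displayed one has dimension at most
$\dim Y+\dim\KK(W)$. The differential of the projection therefore has kernel
$(T_WY\cap L_z)\times\{0\}$. By the constant-rank theorem, every vector in
$T_WY\cap L_z$ is the velocity of a curve in $Y\cap L_z$. Also, a neighborhood of $(W,z)$
projects onto a submanifold $\mathcal Z\subseteq\EE$.

Suppose that $T_WY+L_z=\R^{d\times R}$. The pairs $(W',z')$ with $z'\in\mathcal Z$ and
$W'\in L_{z'}$ form a manifold. It contains $L_z\times\{z\}$ and a neighborhood of
$(W,z)$ in $\mathcal I$, so its projection to $\R^{d\times R}$ is a submersion at
$(W,z)$. The fiber over $W$ contains a neighborhood of $z$ in $\KK(W)$, and the fiber
over $W'$ lies in $\KK(W')$. Hence $\dim\KK(W')\ge\dim\KK(W)$ for all $W'$ near $W$. Some
of these $W'$ are free, contrary to the hypothesis.

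So some nonzero normal vector of $Y$ at $W$ is orthogonal to $L_z$. Write it as the
gradient of $\langle C,f\rangle$. Along a curve in $Y\cap L_z$ through $W$, the function
$\langle C,f\rangle$ is constant and the acceleration lies in $L_z$. Differentiating twice
shows that the Hessian form vanishes on the velocity.
\end{proof}

\begin{proposition}[Stabilization at length $8d$]\label{prop:8d}
If $d\ge14$ and $R\ge8d$, then $\dim K_F(W)=n(F)$ for a generic real $W\in X_{d,R}$.
\end{proposition}

\begin{proof}
We first note that no $4d-6$ columns of a generic frame are zeros of one nonzero
quadratic form of rank at most four. Up to scale, such forms make up a variety of
dimension $4d-7$. Each of them cuts a hypersurface out of the unit sphere, so $4d-6$
generic unit vectors cannot all be zeros of one of them. The claim follows from
Lemma~\ref{lem:regular}, since $4d-6\le R-d$.

Suppose that the proposition fails. Apply Lemma~\ref{lem:hessian}, in the normed case, to
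\[
f(W)=\sum_a\frac{w_aw_a^T}{|w_a|^2}-\frac RdI\in\Sym_0(d).
\]
For $Y$ take the matrices that become generic points of $X_{d,R}$ when their columns are
normalized. We obtain $W$, $z$, and a nonzero $C\in\Sym_0(d)$. Put
$\nu_a=w_a^TCw_a/|w_a|^2$.

Consider a matrix $u$ with $u_a\perp w_a$ and $u_a\perp z_a$ for all $a$. It lies in
$T_WY\cap L_z$ exactly when
\begin{equation}\label{eq:two}
\sum_a\frac{u_a\cdot w_a}{|w_a|^2}=0,\qquad \sum_au_a\cdot z_a=0.
\end{equation}
For such $u$, the vanishing of the Hessian form reads
\begin{equation}\label{eq:hess}
\sum_a\frac{u_a^T(C-\nu_aI)u_a}{|w_a|^2}=0.
\end{equation}

Let $S\subseteq\R^d$ have dimension $s\ge3$, and let $A$ be a set of columns. Suppose
that the forms $C-\nu_aI$ with $a\in A$ are all positive definite on $S$, or all negative
definite on $S$. We claim that
\begin{equation}\label{eq:count}
|A|\le g(s):=\frac{s(2d-s+1)}{s-2}.
\end{equation}
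The matrices $u$ with $u_a\in S\cap w_a^\perp\cap z_a^\perp$ for $a\in A$, and $u_a=0$
otherwise, form a space of dimension at least $(s-2)|A|$. Both sums in \eqref{eq:two} lie
in $S\cdot\R^d$, which has dimension $s(2d-s+1)/2$. If \eqref{eq:count} failed, a nonzero
$u$ of this kind would satisfy \eqref{eq:two}. It would violate \eqref{eq:hess}.

Put $h=\lceil d/2\rceil\ge7$, and let $\gamma$ be the $h$th largest eigenvalue of $C$. At
least $h$ eigenvalues are $\ge\gamma$, and at least $h$ are $\le\gamma$. By
\eqref{eq:count}, at most $g(h)$ columns have $\nu_a<\gamma$, and at most $g(h)$ have
$\nu_a>\gamma$. Here
\[
g(h)\le\frac{3d}2+1+\frac{2(3h+1)}{h-2}<\frac{3d}2+10.
\]

Suppose that $C-\gamma I$ has three positive eigenvalues. Then at most $g(3)=6d-6$ columns
have $\nu_a\le\gamma$, and so $R<\frac{15}2d+4<8d$. The case of three negative eigenvalues
is symmetric.

In the remaining case $C-\gamma I$ has rank at most four. It is nonzero, because $C$ is
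nonzero and has trace zero. The columns with $\nu_a=\gamma$ are zeros of this form, so
there are at most $4d-7$ of them. Hence $R<(4d-7)+(3d+20)=7d+13<8d$. Every case
contradicts $R\ge8d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a generic real point of $X_{d,R}$. By Lemma~\ref{lem:regular} and
Theorem~\ref{thm:free}, the generic fiber has dimension
\[
\dim K_F(W)\ge n(F)=\delta_d(F).
\]

Suppose that $d$ columns have at most one missing entry each. For a matrix with nonzero
entries, the norm equations force every element of $K_F$ to vanish in these columns. Thus
$K_F(W)$ depends only on the other $R-d$ columns. By Lemma~\ref{lem:regular} they are
generic up to scale, so equality holds.

Next let $R\ge N_d+d$. Choose a basis $F_1$ of $F$ in the matroid with rank function
$|F|-n(F)$. Then $n(F_1)=0$ and $|F\setminus F_1|=n(F)$. At a free matrix, the map
$z\mapsto\sum_az_a\cdot w_a$ embeds
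$\{z\in\EE_{F_1}:z_a\perp w_a\text{ for all }a\}$ in $\Sym_0(d)$. So at most $N_d$ columns
contain two or more elements of $F_1$. The preceding paragraph applies to $F_1$ and gives
$K_{F_1}(W)=0$. Hence $\dim K_F(W)\le|F\setminus F_1|=n(F)$.

Finally let $R\ge8d$. If $d\le13$, then $8d\ge N_d+d$ and we are done. If $d\ge14$, apply
Proposition~\ref{prop:8d}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The fiber is finite exactly when $\delta_d(F)=0$. A basis is a spanning set of cardinality
$\dim X_{d,R}=dR-(R+N_d)$.
\end{proof}

\begin{remark}[Certificates]
Both bounds on $\delta_d(F)$ have short certificates. A Ferrers set certifies a lower
bound. An integer matrix $W$ certifies the upper bound $\dim K_F(W)$. The relevant minor
has degree at most $dR$, so some $W$ with entries in $\{0,\dots,dR\}$ attains
$\delta_d(F)$. At the lengths of Theorem~\ref{thm:main}, deciding generic finite
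completability is therefore in $\mathrm{NP}\cap\mathrm{coNP}$.
\end{remark}

\section{Consequences and specializations}\label{sec:consequences}

\subsection{Dimensions four and five}

\begin{proof}[Proof of Corollary~\ref{cor:d4}]
Here $N_4+4=13$. Let $|F|=R+9$. The inequality for $\Lambda=[4]\times[R]$ reads
$\beta(F)\le6$. It holds exactly when $F$ is connected and meets every vertex, and then
$\beta(F)=6$. Assume this.

Any other violated inequality has $\rho_4(\Lambda)\le5$. Extend the row sizes of $\Lambda$
by zeros, and note that $\beta(\Lambda)=\sum_{k\ge2}\max\{\lambda_k-1,0\}$. There are three
cases.

If $\lambda_3\le1$, all cycles lie in the two longest rows. For $\lambda_2\le3$ we have
$\beta(\Lambda)\le\rho_4(\Lambda)$. For $\lambda_2\ge4$ we have $\rho_4(\Lambda)=5$, and a
violation means that the two rows share at least seven missing columns in $\Lambda$.

If $\lambda_2=\lambda_3=2$, then $\beta(\Lambda)\le3\le\rho_4(\Lambda)$.

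If $\lambda_2\ge3$ and $\lambda_3\ge2$, then $\rho_4(\Lambda)\le5$ forces $\lambda_1=3$ and
$\rho_4(\Lambda)=5$. A violation then means that $F\cap\Lambda$ is a full $4\times3$ block.

Conversely, a $2\times7$ block and a $4\times3$ block each have cycle rank six and capacity
five.
\end{proof}

\begin{example}[Rectangles do not suffice]
Let $d=5$ and
\[
F=\bigl([5]\times\{1,2\}\bigr)\cup\bigl(\{1,2\}\times[8]\bigr).
\]
A rectangle with $s\ge2$ rows and $t\ge2$ columns meets $F$ in cycle rank at most
$\min\{t,8\}+s-3$, and this never exceeds its capacity
$\sum_{k\le s}\min\{t-1,5-k\}$. However, $F$ is itself a Ferrers set, with row sizes
$(8,8,2,2,2)$. It has $\beta(F)=10$ and $\rho_5(F)=9$, so the generic fiber has positive
dimension.
\end{example}

\subsection{Missing pairs and the stabilization threshold}

Suppose that every column has zero or two missing entries. The pattern is then a multigraph
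$H$ on $[d]$, with one edge for each partially observed column. Given a Ferrers set
$\Lambda$, let $k$ be the first index with $0<\lambda_k\le d+1-k$, if there is one. Delete
the rows $k,k+1,\dots$ of $\Lambda$. This lowers the capacity by at least $\lambda_k-1$. It
removes at most $\lambda_k$ edges of $H$ from $F\cap\Lambda$, and if it removes any, it
removes all edges at some vertex. So it lowers the cycle rank by at most $\lambda_k-1$. The
remaining rows can be filled without changing the capacity. Therefore
\[
\delta_d(F)=\max_{S\subseteq[d]}\Bigl(\beta(H[S])-\sum_{k=1}^{|S|}(d-k)\Bigr).
\]
This is the formula of \cite[Theorem~1.1]{Li}. For $d\ge16$ we have $8d\le N_d$, so
Theorem~\ref{thm:main} contains that result. For $4\le d\le15$, Li's theorem covers a few
additional lengths for missing pairs.

\begin{corollary}[The threshold is linear]
For $d\ge4$, let $R_*(d)\ge d+2$ be the least length from which the formula of
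Theorem~\ref{thm:main} holds for all patterns. Then
\[
2d-1\le R_*(d)\le8d.
\]
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:main}. For the lower bound we use the example of
\cite{Li}. If $R=2d-2$ and $F=\{1,2\}\times[R]$, the last displayed formula for $\delta_d$
gives $\delta_d(F)=0$. But rotating the first two rows produces a curve of completions.
\end{proof}

\subsection{Parseval frames and generic rigidity}

Theorem~\ref{thm:free} also applies when the norm equations are dropped.

\begin{corollary}[Parseval frames]
Let $R>2d$. On the Stiefel variety $\{W\in\C^{d\times R}:WW^T=I\}$, the generic fiber of
the projection that forgets $F$ has dimension
\[
\max_\Lambda\bigl(|F\cap\Lambda|-\sigma_d(\Lambda)\bigr).
\]
\end{corollary}

\begin{proof}
The variety is smooth and irreducible, and its real points are Zariski dense. The fiber
dimension is $\dim K^0_F(W)$ at a generic real point. Suppose that this exceeds $n^0(F)$.
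Apply Lemma~\ref{lem:hessian}, in the unnormed case, to $f(W)=WW^T$. Since $R>2d$, there is
a nonzero $y\in\R^R$ with $Wy=zy=0$. For every $\xi\in\R^d$, the matrix $\xi y^T$ lies in
$T_WY\cap L_z$. The Hessian condition gives $\xi^TC\xi=0$ for all $\xi$, which contradicts
$C\ne0$. Now use Theorem~\ref{thm:free}.
\end{proof}

Jackson and Tanigawa \cite{JT} characterized independence of the symmetric products of
generic vectors in $\R^t$ for $t\le5$. For bipartite graphs we obtain the rank for every
$t$.

\begin{corollary}[Bipartite symmetric tensor matroids]\label{cor:tensor}
Let $x_i$, $i\in I$, and $y_a$, $a\in A$, be finitely many generic vectors in $\R^t$, where
$t\ge1$. For every $F\subseteq I\times A$,
\[
\dim\Span\{x_i\cdot y_a:(i,a)\in F\}
=\min_\Lambda\bigl(|F\setminus\Lambda|+\sigma_t(\Lambda)\bigr),
\]
where $\Lambda$ runs over the Ferrers subsets of $I\times A$.
\end{corollary}

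\begin{proof}
Adding rows that miss $F$ changes neither side, so assume that $I=[d]$ with $d\ge t+3$.
Adjoin a set $A_0$ of $d-t$ new columns and put $F_0=[d]\times A_0$. For generic $W$, the
images of the $e_i$ and of the other $w_a$ in $\R^d/\Span\{w_b:b\in A_0\}$ are generic
vectors of a $t$-dimensional space. The left side therefore equals
$r^0(F\cup F_0)-r^0(F_0)$.

By Theorem~\ref{thm:free} and Lemma~\ref{lem:ferrers}, $r^0(F\cup F_0)$ is the minimum of
$|(F\cup F_0)\setminus\Lambda'|+r^0(\Lambda')$ over Ferrers sets $\Lambda'$. Adding $F_0$ to
$\Lambda'$ gives a Ferrers set and does not increase this quantity. So we may take
$\Lambda'=\Lambda\cup F_0$ with $\Lambda\subseteq I\times A$. The definition of $\sigma$
gives $\sigma_d(\Lambda\cup F_0)-\sigma_d(F_0)=\sigma_t(\Lambda)$, which completes the proof.
\end{proof}

Tay's theorem \cite{Tay} decides the rigidity of bodies joined by bars with distinct
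endpoints. For two bodies, the next result allows the bars to share endpoints in any way.

\begin{corollary}[Rigidity of graphs covered by two cliques]
Let $D\ge1$, and let $G$ be a graph on $n\ge D+2$ vertices whose vertex set is partitioned
into two cliques $I$ and $A$. Let $F\subseteq I\times A$ be the set of nonadjacent pairs.
Then $G$ is generically rigid in $\R^D$ if and only if
\[
|F\cap\Lambda|\le\sigma_{n-D-1}(\Lambda)
\qquad\text{for every Ferrers set }\Lambda\subseteq I\times A.
\]
\end{corollary}

\begin{proof}
The generic $D$-dimensional rigidity matroid of $K_n$ is dual to the matroid represented by
the products $p_i\cdot p_j$, $i\ne j$, of $n$ generic vectors in $\R^{n-D-1}$. This is due
to Brakensiek, Dhar, Gao, Gopi, and Larson \cite[Theorem~1.1]{BDGGL}; it is stated in this
form in \cite[Theorem~1.1]{JT}. Thus $G$ is rigid exactly when $F$ is independent in the
latter matroid. Apply Corollary~\ref{cor:tensor}.
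\end{proof}

We leave open the exact value of $R_*(d)$, the description of the matroid below that length,
and the question of when a finite generic fiber is a single point.

\end{document}
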